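\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title{Uhlenbeck's theorem in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it We study the multiplicities of the Hodge Laplacian of a compact K\"ahler manifold when the metric varies in a fixed K\"ahler class. For a generic potential, which may be supported in an arbitrarily small open set, the only degeneracies of the positive spectrum are those forced by the K\"ahler identities and complex conjugation. This holds in all dimensions and degrees. In particular, the spectrum on functions is generically simple. The proof uses residues of pseudodifferential operators to turn a persistent degeneracy into a family of local identities, which are then analysed in flat space.}

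\section{Introduction}

In 1929 von Neumann and Wigner \cite{NW} explained why a self-adjoint operator should have multiple eigenvalues only exceptionally, unless a symmetry forces them. Albert \cite{Al} proved this for elliptic operators with a generic potential. Uhlenbeck \cite{Uh} proved that the Laplacian on functions has simple spectrum for a generic Riemannian metric on a closed manifold of dimension at least two. Conformal changes of the metric already suffice, see \cite{BW}, \cite{BU}.

When there is a symmetry, one asks instead whether the eigenspaces are irreducible. Results of this kind were obtained by Zelditch \cite{Ze} for finite groups of isometries and by Cianci, Judge, Lin and Sutton \cite{CJLS} for torus actions.

The Hodge Laplacian $\Delta=dd^*+d^*d$ always has symmetries, since it commutes with $d$ and with the Hodge star. Enciso and Peralta-Salas \cite{EP} showed that its positive spectrum on $1$-forms is simple for a generic metric on a closed $3$-manifold. Gier and Hislop \cite{GH} showed that the generic multiplicity on coexact $2$-forms of a $5$-manifold is two. Both papers allow arbitrary perturbations of the metric.

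On a K\"ahler manifold $(M,\omega)$ there are many more symmetries. The operator $\Delta$ preserves the type $(p,q)$ of a form. It commutes with $\p$, $\pb$, $L=\omega\wedge\cdot$ and with their adjoints $\p^*$, $\pb^*$, $\Lambda$. Jakobson, Strohmaier and Zelditch \cite{JSZ} found the asymptotic distribution of the irreducible representations of the resulting Lie superalgebra in the eigenspaces. This does not tell how many of them lie in one eigenspace. The genericity theorems above do not tell it either, because in complex dimension $n\ge2$ the K\"ahler metrics are nowhere dense, and a non-constant conformal change of a K\"ahler form is not closed. Within a K\"ahler class only one scalar function, the potential, can be varied. The corresponding first variation of the eigenvalues on functions was computed by Apostolov, Jakobson and Kokarev \cite{AJK} for the study of extremal metrics.

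Throughout the paper $(M,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\geq1$, and $O\subset M$ is a non-empty open set. We put
\[
\omega_f=\omega+i\p\pb f,\qquad
\mathcal U=\{f\in C^\infty(M,\R):\ \operatorname{supp}f\subset\overline O,\ \omega_f>0\}.
\]
Then $\mathcal U$ is an open convex subset of a Fr\'echet space. For $O=M$ the forms $\omega_f$ are all the K\"ahler forms in the class of $\omega$.

\begin{definition}
The K\"ahler algebra is the real algebra of operators on forms generated by $d,d^*,L,\Lambda$ and the operators $J_\theta$, $\theta\in\R$, which multiply $(p,q)$-forms by $e^{i(p-q)\theta}$. A ground form with eigenvalue $\la>0$ is a solution of
\begin{equation}\label{ground}
\Delta\alpha=\la\alpha,\qquad \p^*\alpha=0,\qquad\pb^*\alpha=0,\qquad\Lambda\alpha=0 .
\end{equation}
We denote by $G^{p,q}_\la$ the space of ground forms of type $(p,q)$ on $M$.
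\end{definition}

Complex conjugation exchanges $G^{p,q}_\la$ and $G^{q,p}_\la$. These spaces vanish for $p+q\ge n$. Indeed, there are no primitive forms of degree greater than $n$. A primitive $n$-form of pure type is proportional to its Hodge dual, so it is harmonic if it is coclosed.

\begin{problem}
Are the real eigenspaces of $\Delta$ with positive eigenvalue irreducible under the K\"ahler algebra for a generic metric in a given K\"ahler class?
\end{problem}

We prove that the answer is yes.

\begin{theorem}\label{main}
There is a residual set of $f\in\mathcal U$ such that every positive eigenvalue $\la$ of the Hodge Laplacian of $\omega_f$, acting on forms of all degrees, has the following properties.

\smallskip\noindent
{\it a.} $\sum_{p\le q}\dim_\C G^{p,q}_\la=1$.

\smallskip\noindent
{\it b.} The space of real eigenforms with eigenvalue $\la$ is irreducible under the K\"ahler algebra.
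\end{theorem}

The resulting multiplicities are listed in Remark \ref{mult}. The next statement is a special case. For $n\ge2$ we know of no earlier proof of it, even for functions.

\begin{corollary}\label{simple}
For the same $f$, the Laplacian of $\omega_f$ on functions has simple spectrum. More generally, for each $p$ its positive eigenvalues on $(p,0)$-forms are simple.
\end{corollary}

As in \cite{Al}, and in the work of Kurylev, Lassas and Weder \cite[Section 3]{KLW} on localized perturbations of a Robin condition, we reduce the theorem to excluding a degeneracy which persists under all small perturbations, and we finish by unique continuation. In those papers the first variation of the eigenvalue shows that two eigenfunctions have the same modulus on the set where the perturbations are supported, and this is enough. Here it gives one scalar equation for two forms with many components. We therefore differentiate this equation repeatedly. At each step we use an idea of Henry \cite{He}: an operator known to have finite rank is tested on rapidly oscillating functions. The information so obtained is recorded by the residue density of Wodzicki \cite{Wo}.

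\section{Ground forms in flat space}

In this section $\C^n=\R^{2n}$ has the form $\frac i2\sum dz_j\wedge d\bar z_j$, and $\la>0$ is fixed. We identify vectors with covectors, write $k\cdot l$ for the real and $(k,l)$ for the Hermitian product, and put $D=-i\nabla$. The sphere
\[
\Sigma=\{k\in\C^n:\ |k|^2=\la\}
\]
carries its invariant probability measure. Let $W$ be the complexified exterior algebra of $\R^{2n}$, with Hermitian product $\ip\cdot\cdot$ linear in the first argument. Let $\rho$ be the natural action of $U(n)$ on $W$.

For any K\"ahler form $\omega$, denote by $A_h$ the derivative at $t=0$ of the Hodge Laplacian of $\omega+t\,i\p\pb h$. We extend $A_h$ to complex $h$ by linearity. In flat space there is a polynomial $A(l,k)$ with values in $\operatorname{End}W$ such that
\[
A_h(ae^{ik\cdot x})=A(l,k)a\,e^{il\cdot x}\quad\hbox{for }h=e^{i(l-k)\cdot x},\ a\in W .
\]

Let $k\ne l$ be points of $\Sigma$. Their components orthogonal to the complex line $\C(l-k)$ agree, so their components along this line have equal length. Hence there is a unique $S_{l,k}\in U(n)$ which rotates this line, fixes its orthogonal complement and sends $k$ to $l$.

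\begin{lemma}\label{born}
For $k\neq l$ in $\Sigma$,
\begin{equation}\label{A}
A(l,k)=\tfrac12\,|(l,k)-\la|^2\,\rho(S_{l,k}),
\end{equation}
and the scalar factor is not zero.
\end{lemma}

{\bf Proof.} Put $\xi=l-k$ and split $\C^n=\C\xi\times\C^{n-1}$. Let $k_1,l_1$ be the components of $k,l$ in the first factor. Since $k\cdot\xi=-|\xi|^2/2$, we have $k_1\ne0$.

A real potential $h$ depending only on the first factor gives a product metric, in which the metric of that factor is multiplied by $1+\frac t2\nabla^2h$. The Hodge Laplacian of a product is the sum of those of the factors. Thus, for $h=e^{i\xi\cdot x}$, the operator $A_h$ acts only in the first factor. On functions of that factor,
\[
A_he^{ik_1\cdot x}=\tfrac12|\xi|^2|k_1|^2e^{il_1\cdot x},\qquad |\xi|\,|k_1|=|(\xi,k)|=|(l,k)-\la| .
\]
The operators $\p,\pb$ do not depend on the metric and commute with $\Delta$, so they commute with $A_h$. Apply $\p$, $\pb$ and $\p\pb$ to the first equality. This gives (\ref{A}) on $1$, $k_1^{1,0}$, $k_1^{0,1}$ and $k_1^{1,0}\wedge k_1^{0,1}$, which form a basis of the exterior algebra of the first factor. \hfill$\Box$

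\medskip
Let $N(k)$ be the symbol of $(\p^*,\pb^*,\Lambda)$. For $k\in\Sigma$ its kernel consists of the primitive forms on $(\C k)^\perp$. We write $E_k^{p,q}$ for the part of type $(p,q)$. The stabilizer of $k$ is isomorphic to $U(n-1)$. We use the classical fact that the spaces $E^{p,q}_k$, $p+q\le n-1$, are irreducible and pairwise inequivalent representations of this group, and that $E^{q,p}_k$ is conjugate to $E^{p,q}_k$.

Fix two types
\begin{equation}\label{types}
\tau=(p,q),\quad\tau'=(p',q'),\qquad p\le q,\quad p'\le q',
\end{equation}
both of degree at most $n-1$. They may be equal. For any sesquilinear map $F$ and arguments $\alpha,\beta$ of types $\tau,\tau'$, we use the notation
\[
F\{\alpha,\beta\}=\begin{cases}F(\alpha,\beta)&\hbox{if }\tau=\tau',\\ F(\alpha,\alpha)-F(\beta,\beta)&\hbox{if }\tau\ne\tau'.\end{cases}
\]

Let $E$ be the bundle over $\Sigma$ with fibres $E_k=E_k^\tau+E_k^{\tau'}$, and let $\pi(k)$ be the orthogonal projection of $W$ onto $E_k$. An equivariant map from $\Sigma$ to a finite-dimensional representation of $U(n)$ is the restriction of a polynomial, because $U(n)$-finite functions on $\Sigma$ are finite sums of spherical harmonics. In particular, $\pi$ is polynomial. We denote by $\mathcal P$ the space of polynomial sections of $E$. A section $u$ of type $(p,p)$ is called real if $u(-k)=\overline{u(k)}$.

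By (\ref{A}), $A(l,k)\pi(k)=\pi(l)A(l,k)$ and $A(l,k)^*=A(k,l)$ on $\Sigma\times\Sigma$. For a polynomial $\chi$ on $\R^{2n}$ define an operator on $L^2(\Sigma,E)$ by
\[
(V_\chi u)(l)=\int_\Sigma\chi(l-k)A(l,k)u(k)\,dk .
\]
Let $\mathcal J$ be the smallest linear space of operators which contains all $V_\chi$ and is invariant under all the maps
\[
X\longmapsto XV_\chi+V_\chi X .
\]
Its elements have polynomial kernels, and hence finite rank. For sections $u,v$ we put $X(u,v)=\ip{Xu}{v}_{L^2}$.

\begin{lemma}\label{chain}
Let $u,v\in\mathcal P$ have types $\tau,\tau'$, each being real if its type is of the form $(p,p)$. Assume that $X\{u,v\}=0$ for all $X\in\mathcal J$. Then $u=0$ or $v=0$. If $\tau\ne\tau'$, then $u=v=0$.
\end{lemma}

{\bf Proof.} Let $r=2n$. Start with $V_{\chi_1}$ and take anticommutators with $V_{\chi_2},\dots,V_{\chi_r}$ in turn. This gives
\[
\sum_wV_{\chi_{w(r)}}\cdots V_{\chi_{w(1)}}\in\mathcal J,
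\]
where $w$ runs over the orderings of $1,\dots,r$ in which, for every $j$, the letters $1,\dots,j$ occupy consecutive places.

For $\mathbf k=(k_0,\dots,k_r)\in\Sigma^{r+1}$ put
\[
F_{\mathbf k}(u,v)=\ip{A(k_r,k_{r-1})\cdots A(k_1,k_0)u(k_0)}{v(k_r)},\qquad\Phi(\mathbf k)=F_{\mathbf k}\{u,v\}.
\]
Let $\delta_w(\mathbf k)\in(\R^{2n})^r$ have $k_i-k_{i-1}$ as its $w(i)$-th entry. By assumption, all moments of the compactly supported measure $\sum_w(\delta_w)_*(\Phi\,d\mathbf k)$ vanish, so this measure is zero.

Write $\delta$ for the map $\delta_w$ of the increasing ordering, and put $\mathbf k^*=(-k_r,\dots,-k_0)$. Reversing $w$ has the same effect on $\delta_w(\mathbf k)$ as replacing $\mathbf k$ by $\mathbf k^*$. The two monotone orderings therefore contribute together
\begin{equation}\label{two}
\delta_*\big((\Phi(\mathbf k)+\Phi(\mathbf k^*))\,d\mathbf k\big).
\end{equation}

We now separate them from the other orderings. Choose successively distinct points $k_0,\dots,k_r$ on one great circle of $\Sigma$, none equal to $-k_0$, such that
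\begin{equation}\label{avoid}
k_0-(k_j-k_{j-1})\notin\Sigma,\qquad 3\le j\le r .
\end{equation}
At each step only finitely many points are excluded. Suppose that $\delta(\mathbf k)$ is in the image of $\delta_w$ for a non-monotone $w$. After reversing $w$ if necessary, $1$ precedes $2$. Then, for some $j\ge3$, the letters $j,1,2,\dots,j-1$ occur consecutively in this order. Hence some translation takes all the points
\[
k_0-(k_j-k_{j-1}),\quad k_0,\quad k_1,\quad\dots,\quad k_{j-1}
\]
into $\Sigma$. The circle through the translates of $k_0,k_1,k_2$ lies in $\Sigma$ and has radius $\sqrt\la$, so its centre is $0$. The translation is thus trivial, contrary to (\ref{avoid}).

The images of the maps $\delta_w$ are compact. It follows that (\ref{two}) vanishes in a neighbourhood of this point $\delta(\mathbf k)$. The tuples whose differences $k_i-k_{i-1}$ span $\R^{2n}$ are open and dense in $\Sigma^{r+1}$. Such a tuple is determined by its differences, since a translation which keeps it on $\Sigma$ is orthogonal to all of them. Consequently $\Phi(\mathbf k)+\Phi(\mathbf k^*)=0$ on a non-empty open set and, by analyticity, on all of $\Sigma^{r+1}$.

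Let $U\in U(n)$ have no eigenvalue $1$, and let $k\in\Sigma$ have non-zero components in an orthonormal eigenbasis of $U$. Write $U=S_r\cdots S_1$ by rotating each eigenline in two equal steps, and put $k_0=k$, $k_i=S_ik_{i-1}$. Then $k_i\ne k_{i-1}$ and $S_i=S_{k_i,k_{i-1}}$. By (\ref{A}), the operators $A(k_i,k_{i-1})$ and $A(-k_{i-1},-k_i)$ are the same non-zero multiple of $\rho(S_i)$ and of $\rho(S_i)^{-1}$, respectively. Cancelling these factors we obtain $F_{U,k}\{u,v\}=0$, where
\begin{equation}\label{coef}
F_{U,k}(u,v)=\ip{\rho(U)u(k)}{v(Uk)}+\ip{u(-Uk)}{\rho(U)v(-k)} .
\end{equation}
By continuity this holds for all $U\in U(n)$ and $k\in\Sigma$.

Replace $U$ by $UH$, with $H$ in the stabilizer of $k$. For arguments of type $(p,q)$, the two terms of (\ref{coef}), as functions of $H$, are matrix coefficients of $E^{p,q}_k$ and of $E^{q,p}_k$. Matrix coefficients of inequivalent irreducible representations are orthogonal. If $\tau\neq\tau'$, it follows from (\ref{types}) that $F_{U,k}(u,u)$ and $F_{U,k}(v,v)$ vanish separately. So it remains to show that, for $u,v$ of the same type, the identical vanishing of (\ref{coef}) implies $u=0$ or $v=0$.

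If $p<q$, the first term of (\ref{coef}) vanishes by itself. By irreducibility, $u(k)=0$ or $v(l)=0$ for every pair $k,l\in\Sigma$, as required.

If $p=q$, reality turns the second term into $\ip{\rho(U)v(k)}{u(Uk)}$. By Burnside's theorem the maps $\rho(U)$ with $Uk=l$ span $\operatorname{Hom}(E^{p,p}_k,E^{p,p}_l)$. Hence the operator $\ip{\cdot}{v}_{L^2}\,u+\ip{\cdot}{u}_{L^2}\,v$ has zero integral kernel. Applying it to $v$ and pairing with $u$ gives $\|u\|^2\|v\|^2+\ip vu_{L^2}^2=0$. Since $\ip vu_{L^2}$ is real, $u=0$ or $v=0$. \hfill$\Box$

\medskip
A ground form on a ball need not be a superposition of plane waves with frequencies in $\Sigma$. The operators of $\mathcal J$ can nevertheless be evaluated on such forms. For a polynomial $e:\R^{2n}\to W$ and a form $\alpha$, put
\[
\alpha[e]=\sum_I\overline{e_I}(D)\,\alpha_I .
\]
Here the components are taken in an orthonormal basis of $W$, and $\overline{e_I}$ is the polynomial with conjugate coefficients. Thus $(ae^{ik\cdot x})[e]=\ip a{e(k)}e^{ik\cdot x}$.

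If $\alpha$ is a local solution of (\ref{ground}) of type $\tau$ or $\tau'$, then $\alpha[e]$ depends only on the section $\pi e\in\mathcal P$. Indeed, the components of $e$ of other types do not contribute. A polynomial which vanishes on $\Sigma$ is divisible by $|k|^2-\la$ and does not contribute either. Finally, on $\Sigma$ the part of $e$ orthogonal to $\ker N$ equals $N^*(N^+)^*e$, where $N^+$ is the pseudoinverse of $N$. The map $N^+$ is equivariant, hence polynomial, so this part does not contribute because $N(D)\alpha=0$.

For an operator $X=\sum_i\ip{\cdot}{e_i}_{L^2}\,e_i'$ with $e_i,e_i'\in\mathcal P$, and two such solutions $\alpha,\beta$, we may therefore define the function
\begin{equation}\label{eval}
X(\alpha,\beta)=\sum_i\alpha[e_i]\,\overline{\beta[e_i']} .
\end{equation}

\begin{theorem}\label{flat}
Let $\alpha,\beta$ be solutions of (\ref{ground}) on a ball $B_0\subset\C^n$, of types $\tau,\tau'$, each being real if its type is of the form $(p,p)$. Assume that $X\{\alpha,\beta\}=0$ on $B_0$ for all $X\in\mathcal J$. Then $\alpha$ or $\beta$ vanishes identically.
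\end{theorem}

{\bf Proof.} Let $V$ be the operator $V_\chi$ with $\chi=1$. It is self-adjoint, non-zero and of finite rank. It preserves types and commutes with the action of $U(n)$. On sections of type $(p,p)$ it also preserves reality.

Let $\mu\ne0$ be the largest or the smallest eigenvalue of $V$, and let $\Pi$ be its eigenprojection. The map $X\mapsto XV+VX$ is diagonalizable, and its eigenvalues are the finitely many sums of two eigenvalues of $V$. Since $\mu$ is extreme, the projection for its eigenvalue $2\mu$ is $X\mapsto\Pi X\Pi$. This projection is a polynomial in the map. Hence
\[
\Pi\,\mathcal J\,\Pi\subset\mathcal J .
\]

The range of $\Pi$ lies in $\mathcal P$. Choose in it an orthonormal basis $e_1,\dots,e_m$ of sections of pure type, real in type $(p,p)$. For $x\in B_0$ put
\[
u_x=\sum_i\alpha[e_i](x)\,e_i,\qquad v_x=\sum_i\beta[e_i](x)\,e_i .
\]
These sections have types $\tau,\tau'$ and are real in type $(p,p)$. By (\ref{eval}), for every $X\in\mathcal J$,
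\[
X\{u_x,v_x\}=(\Pi X\Pi)\{\alpha,\beta\}(x)=0 .
\]
Lemma \ref{chain} applies at each $x$, and $u_x,v_x$ are analytic in $x$. So one of them vanishes for all $x\in B_0$, and both do if $\tau\neq\tau'$. The projection $\Pi$ is non-zero on at least one of the two types. After exchanging $\alpha$ and $\beta$ if necessary, we may assume that some $e_i$ have type $\tau$ and that $\alpha[e_i]\equiv0$ for all of these.

The sum of $\ip{\cdot}{e_i(k)}e_i(k)$ over these $i$ is equivariant. By Schur's lemma it is a positive constant times the projection onto $E^\tau_k$. Thus, for any constant $b\in W$, the projection of $b$ to $E^\tau$ has the form $\sum\varphi_ie_i$ with polynomials $\varphi_i$. It follows that
\[
\ip\alpha b=\alpha[b]=\sum_i\overline{\varphi_i}(D)\,\alpha[e_i]=0 .
\]
Hence $\alpha=0$. \hfill$\Box$

\section{Persistent multiplicities}

Fix a holomorphic coordinate ball $B\subset O$ such that $\omega$ equals the Euclidean form at its centre. Let $g$ denote the coefficient matrix of a K\"ahler metric on $B$. By a {\it local expression} we mean a finite sum
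\[
F(\alpha,\beta)=\sum_{\mu,\nu}\ip{c_{\mu\nu}D^\mu\alpha}{D^\nu\beta},
\]
defined for all smooth forms $\alpha,\beta$ on $B$, in which the matrices $c_{\mu\nu}$ are real-analytic functions of $\la>0$ and of a finite jet of $g$ at the point considered. They have no other dependence on the point.

For the Euclidean metric and a fixed $\la$ the coefficients are constant. Then there is a polynomial $\widehat F$ with
\[
F(ae^{ik\cdot x},be^{il\cdot x})=\ip{\widehat F(l,k)a}{b}\,e^{i(k-l)\cdot x}.
\]
Let $X_F$ be the operator on $L^2(\Sigma,E)$ with kernel $\pi(l)\widehat F(l,k)\pi(k)$. Write $\widehat F(l,k)=\sum_i\ip\cdot{e_i(k)}e_i'(l)$ with $W$-valued polynomials. Then $F(\alpha,\beta)=\sum_i\alpha[e_i]\,\overline{\beta[e'_i]}$. By (\ref{eval}), Euclidean ground forms of types $\tau$ or $\tau'$ satisfy
\begin{equation}\label{FX}
F(\alpha,\beta)=X_F(\alpha,\beta).
\end{equation}

The first variation of the Laplacian defines, by integration by parts, a local expression $Q$ with
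\[
\ip{A_h\alpha}{\beta}_{L^2(g)}=\int_Bh\,Q(\alpha,\beta)\,dx,\qquad h\in C_0^\infty(B).
\]
We have $\widehat Q(l,k)=A(l,k)$. For a polynomial $\chi$, the derivative $Q_\chi=\chi(-D)Q$ is again a local expression, and
\begin{equation}\label{XQ}
X_{Q_\chi}=V_\chi .
\end{equation}

We next define an operation on local expressions. Let $R$ be a parametrix of $\Delta-\la$ on $B$. Given $F$, $\alpha$ and $\beta$, put
\begin{equation}\label{T}
T(\alpha,\beta)h=F(RA_h\alpha,\beta)+F(\alpha,RA_{\bar h}\beta),\qquad h\in C_0^\infty(B).
\end{equation}
This is a classical pseudodifferential operator acting on $h$. For a classical symbol $\sigma$, let $\operatorname{res}\sigma$ be the mean over $|\xi|=1$ of its homogeneous component of degree $-2n$. If $\sigma(x,\xi)$ is the full symbol of $T(\alpha,\beta)$, we set
\[
F^\chi(\alpha,\beta)(x)=\la^{1-n}\operatorname{res}\big(\sigma(x,\xi)\chi(\xi)\big).
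\]

\begin{lemma}\label{residue}
$F^\chi$ is a local expression, and $X_{F^\chi}=X_FV_\chi+V_\chi X_F$.
\end{lemma}

{\bf Proof.} Each homogeneous component of the symbol of $R$ is a polynomial in $\xi$, $|\xi|_g^{-2}$, $\la$, $(\det g)^{-1}$ and a finite jet of $g$. The other operators in (\ref{T}) are differential. The first statement thus follows from the composition formula for symbols.

For a polynomial $P$ and $k\in\R^{2n}$ we claim that
\begin{equation}\label{res}
\operatorname{res}\frac{P(k\pm\xi)}{|k\pm\xi|^2-\la}=\la^{n-1}\int_\Sigma P(m)\,dm ,
\end{equation}
where the fraction is expanded for large $\xi$. The residue of a $\xi$-derivative is zero, so by Taylor's formula we may take $k=0$. The sign plays no role. Let $P$ be homogeneous of degree $j$. If $j$ is odd, both sides vanish. If $j$ is even, the component of degree $-2n$ is $\la^{n-1+j/2}P(\xi)|\xi|^{-2n-j}$. This proves (\ref{res}).

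Take the Euclidean metric, $\alpha=ae^{ik\cdot x}$ and $\beta=be^{il\cdot x}$. The symbol of (\ref{T}) is then $e^{i(k-l)\cdot x}$ times
\[
\frac{\ip{\widehat F(l,k+\xi)A(k+\xi,k)a}{b}}{|k+\xi|^2-\la}
+\frac{\ip{\widehat F(l-\xi,k)a}{A(l-\xi,l)b}}{|l-\xi|^2-\la}.
\]
Multiply by $\chi(\xi)$ and use (\ref{res}). For $k,l\in\Sigma$, since $A(m,l)^*=A(l,m)$ on $\Sigma\times\Sigma$, we get
\[
\widehat{F^\chi}(l,k)=\int_\Sigma\Big(\widehat F(l,m)\,\chi(m-k)A(m,k)+\chi(l-m)A(l,m)\,\widehat F(m,k)\Big)dm .
\]
As $A$ intertwines the projections $\pi$, the second statement follows. \hfill$\Box$

\medskip
Let $\mathcal I$ be the smallest linear space of local expressions which contains all $Q_\chi$ and is invariant under all the operations $F\mapsto F^\chi$. Lemma \ref{residue} and (\ref{XQ}) give the following.

\begin{corollary}\label{onto}
For every $\la>0$, each $X\in\mathcal J$ equals $X_F$ for some $F\in\mathcal I$.
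\end{corollary}

Denote by $\la_j(f)$ the $j$-th positive eigenvalue, counted with multiplicity, of the Hodge Laplacian of $\omega_f$ on forms of all degrees. It is continuous in $f$, and its multiplicity is upper semicontinuous. An upper semicontinuous function with values in the non-negative integers is locally constant on an open dense set. Where the multiplicity is locally constant, the eigenspace depends continuously on $f$ and analytically along lines. The dimensions of its subspaces $G^{p,q}_{\la_j(f)}$ are upper semicontinuous there, since these subspaces are kernels. Hence there is an open dense set $\mathcal U_j\subset\mathcal U$ on which the multiplicity and all these dimensions are locally constant.

Let $f\in\mathcal U_j$ and $\la=\la_j(f)$. With types as in (\ref{types}), we call $\alpha\in G^\tau_\la$, $\beta\in G^{\tau'}_\la$ a {\it persistent pair} if they are orthonormal in $L^2$ and each is real when its type is of the form $(p,p)$.

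\begin{lemma}\label{persist}
Every persistent pair satisfies $F\{\alpha,\beta\}=0$ on $B$ for all $F\in\mathcal I$.
\end{lemma}

{\bf Proof.} Let $h\in C_0^\infty(B)$ be real. Along the line $f+th$ the spaces of ground forms have constant dimension for small $t$, so they form smooth bundles. The pair therefore extends to a smooth curve of persistent pairs. Differentiating the eigenvalue equation at $t=0$ gives
\begin{equation}\label{var}
(\Delta-\la)\dot\alpha=\dot\la\alpha-A_h\alpha,\qquad(\Delta-\la)\dot\beta=\dot\la\beta-A_h\beta .
\end{equation}
Pairing with $\alpha$ and $\beta$ in $L^2$, we find
\[
\ip{A_h\alpha}{\beta}_{L^2}=0,\qquad\ip{A_h\alpha}\alpha_{L^2}=\dot\la=\ip{A_h\beta}\beta_{L^2}.
\]
Since $h$ is arbitrary, $Q\{\alpha,\beta\}=0$ on $B$. The same then holds for all $Q_\chi$.

Assume now that $F\{\alpha,\beta\}=0$ for all persistent pairs at all points of $\mathcal U_j$. We prove the same for $F^\chi$. Take for $R$ the operator on $M$ which inverts $\Delta-\la$ on the orthogonal complement of the eigenspace and vanishes on the eigenspace. By (\ref{var}), the forms $\dot\alpha+RA_h\alpha$ and $\dot\beta+RA_h\beta$ lie in the eigenspace, which has finite dimension.

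Differentiate $F\{\alpha,\beta\}=0$ along the curve. The dependence of the coefficients on the metric contributes $Kh$, where $K$ is a differential operator. Their dependence on $\la$ contributes a multiple of a fixed function. Thus $(T\{\alpha,\beta\}-K)h$ lies in a finite-dimensional space independent of $h$. In other words, the classical pseudodifferential operator $Z=T\{\alpha,\beta\}-K$ has finite rank.

All homogeneous components of the symbol of $Z$ must then vanish. Otherwise let $\sigma_s$ be the non-zero component of highest degree $s$, and choose $\xi\ne0$ and $\zeta\in C_0^\infty(B)$ with $\zeta\sigma_s(\cdot,\xi)\not\equiv0$. As $t\to\infty$,
\[
t^{-s}Z(\zeta e^{it\xi\cdot x})=e^{it\xi\cdot x}\big(\zeta\sigma_s(\cdot,\xi)+o(1)\big)
\]
uniformly on the support of $\zeta$. In $L^2$ of this set these functions tend to zero weakly but not in norm, which is impossible in a finite-dimensional space.

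So the homogeneous components of the symbol of $T\{\alpha,\beta\}$ are those of a polynomial in $\xi$. After multiplication by $\chi$ there is still no component of degree $-2n$. Hence $F^\chi\{\alpha,\beta\}=0$. \hfill$\Box$

\section{From local identities to irreducibility. Proof of the main results}

The identities of Lemma \ref{persist} hold near a given metric, whereas Theorem \ref{flat} needs a flat one. We pass between the two by analytic continuation in the convex set $\mathcal U$.

We use the Rellich--Kato theorem \cite[Theorem VII.3.9]{Ka}. It states that a self-adjoint holomorphic family of type (A) with compact resolvent, defined near a real interval, has on that interval a complete orthonormal system of analytic eigenvectors with analytic eigenvalues. This includes analytic families of Hermitian matrices.

\begin{theorem}\label{none}
There are no persistent pairs.
\end{theorem}

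{\bf Proof.} Suppose that there is one, of types $\tau,\tau'$, at $f_0\in\mathcal U_j$.

Near the centre of $B$ we can write $\omega=i\p\pb(\frac12|z|^2+\psi)$ with $\psi$ real and $\psi=O(|z|^3)$, after subtracting a pluriharmonic polynomial from a local potential. Let $\eta\in C_0^\infty(\C^n)$ be real and equal to $1$ near $0$, and put $f_1=-\eta(z/\varepsilon)\psi$. Then $\|f_1\|_{C^2}=O(\varepsilon)$. For small $\varepsilon$ we have $f_1\in\mathcal U$, and $\omega_{f_1}$ is Euclidean on a ball $B_0\subset B$.

Consider the segment $f_t=(1-t)f_0+tf_1$, $0\le t\le1$. On forms of a fixed type, the Laplacians $\Delta_t$ have the common domain $H^2$ and coefficients analytic in $t$. The $L^2$ product for $f_t$ is expressed through that for $f_0$ by a positive bundle endomorphism, analytic in $t$. Conjugation by its square root makes $\Delta_t$ a self-adjoint family of type (A). So the Rellich--Kato theorem applies. By elliptic regularity the eigenforms are analytic in $t$ with values in every space $C^m$.

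Since $f_0\in\mathcal U_j$, all eigenvalue branches through $\la_j(f_0)$, of all types, equal $\la_j(f_t)$ for small $t$. They are therefore one analytic function $\la(t)$ on $[0,1]$. This function is positive, because the dimension of the space of harmonic forms does not depend on $t$. In each type the corresponding eigenforms span an analytic bundle of finite rank over $[0,1]$. In type $(p,p)$ this bundle is invariant under conjugation, and we work with its real part.

On the bundles of types $\tau$ and $\tau'$, diagonalize analytically the quadratic form
\[
\|\p^*\gamma\|^2+\|\pb^*\gamma\|^2+\|\Lambda\gamma\|^2,
\]
computed for $\omega_{f_t}$. For small $t$ its kernel is the space of ground forms, of constant dimension. That many of its eigenvalue branches therefore vanish identically. We obtain analytic orthonormal ground forms $\alpha(t),\beta(t)$, $0\le t\le1$, of types $\tau,\tau'$ and with eigenvalue $\la(t)$. They are real in type $(p,p)$ and form a persistent pair for small $t$.

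Let $F\in\mathcal I$ and $x\in B$. The number $F\{\alpha(t),\beta(t)\}(x)$, computed with $\omega_{f_t}$ and $\la(t)$, is analytic in $t$. By Lemma \ref{persist} it vanishes for small $t$, so it vanishes at $t=1$. By (\ref{FX}) and Corollary \ref{onto}, with $\la=\la(1)$,
\[
X\{\alpha(1),\beta(1)\}=0\quad\hbox{on }B_0\quad\hbox{for all }X\in\mathcal J .
\]
Theorem \ref{flat} shows that $\alpha(1)$ or $\beta(1)$ vanishes on $B_0$. The Hodge Laplacian has scalar principal symbol. By Aronszajn's theorem \cite{Ar}, an eigenform which vanishes on an open subset of the connected manifold $M$ is zero. This contradicts the normalization. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}.} Let $f$ belong to the residual set $\bigcap_j\mathcal U_j$. Let $\la=\la_j(f)$, and let $\mathcal E$ be its real eigenspace.

We first note that every non-zero subspace of $\mathcal E$ which is invariant under the K\"ahler algebra contains a non-zero ground form. Indeed, $[L,\Lambda]$ acts on forms of degree $m$ as $m-n$, so the subspace is graded. A non-zero element of lowest degree is annihilated by $\Lambda$ and by all the operators $J_\theta d^*J_{-\theta}$. Hence it is annihilated by $\p^*$ and $\pb^*$.

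\smallskip\noindent
{\it a.} Apply this observation to $\mathcal E$ itself. The components of pure type of a ground form are ground forms, so the sum is at least $1$. If it were at least $2$, there would be a persistent pair, contrary to Theorem \ref{none}.

\smallskip\noindent
{\it b.} By {\it a}, the real ground forms in $\mathcal E$ make up either a line, or a plane on which $J_\theta$ is the rotation by $(p-q)\theta$ with $p\neq q$. In both cases a non-zero invariant subspace contains all of them. The K\"ahler algebra is closed under adjoints, so the orthogonal complement of this subspace in $\mathcal E$ is also invariant. It contains no non-zero ground form and is therefore zero. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{simple}.} An eigenform $\gamma$ of type $(p,0)$ with eigenvalue $\la>0$ satisfies
\[
\tfrac\la2\,\gamma=\p^*\p\gamma+\p(\p^*\gamma).
\]
The forms $\p^*\p\gamma$ and $\p^*\gamma$ are ground forms, since $\pb^*$ and $\Lambda$ annihilate them for reasons of type. So the multiplicity is at most $\dim G^{p,0}_\la+\dim G^{p-1,0}_\la$, which is at most $1$ by Theorem \ref{main}. On functions the eigenvalue $0$ is simple because $M$ is connected. \hfill$\Box$

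\begin{remark}\label{mult}
Theorem \ref{main} determines the generic multiplicities. Let $\alpha$ be a normalized ground form of type $(p,q)$. By the K\"ahler identities, the module it generates is spanned by the forms $L^j\p^a\pb^b\alpha$ with $j\geq0$ and $a,b\in\{0,1\}$, and their Gram matrix depends only on $n$, $\la$ and $p+q$. The same identities hold for the symbols at $k\in\Sigma$ acting on a unit vector of $E^{p,q}_k$. There the span is the tensor product of the exterior algebra of $\C k$ with a Lefschetz string of length $n-p-q$ on $(\C k)^\perp$. So the module has dimension $4(n-p-q)$.

Thus, for a generic metric in the class, a positive eigenvalue of $\Delta$ on forms of all degrees has multiplicity $4(n-2p)$ if its ground form has type $(p,p)$, and $8(n-p-q)$ if it has type $(p,q)$ with $p\ne q$. On a K\"ahler surface, for example, every positive eigenvalue generically has multiplicity exactly $8$.
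\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} J. H. Albert, Genericity of simple eigenvalues for elliptic PDE's, {\it Proc. Amer. Math. Soc.} 48 (1975), 413--418.

\bibitem{AJK} V. Apostolov, D. Jakobson and G. Kokarev, An extremal eigenvalue problem in K\"ahler geometry, {\it J. Geom. Phys.} 91 (2015), 108--116.

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, {\it J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{BU} S. Bando and H. Urakawa, Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds, {\it T\^ohoku Math. J.} 35 (1983), 155--172.

\bibitem{BW} D. Bleecker and L. Wilson, Splitting the spectrum of a Riemannian manifold, {\it SIAM J. Math. Anal.} 11 (1980), 813--818.

\bibitem{CJLS} D. Cianci, C. Judge, S. Lin and C. Sutton, Spectral multiplicity and nodal sets for generic torus-invariant metrics, {\it Int. Math. Res. Not.} (2024).

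\bibitem{EP} A. Enciso and D. Peralta-Salas, Nondegeneracy of the eigenvalues of the Hodge Laplacian for generic metrics on 3-manifolds, {\it Trans. Amer. Math. Soc.} 364 (2012), 4207--4224.

\bibitem{GH} M. Gier and P. Hislop, The multiplicity of eigenvalues of the Hodge Laplacian on 5-dimensional compact manifolds, {\it J. Geom. Anal.} 26 (2016), 3176--3193.

\bibitem{He} D. Henry, {\it Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.

\bibitem{JSZ} D. Jakobson, A. Strohmaier and S. Zelditch, On the spectrum of geometric operators on K\"ahler manifolds, {\it J. Mod. Dyn.} 2 (2008), 701--718.

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KLW} Y. Kurylev, M. Lassas and R. Weder, Multidimensional Borg--Levinson theorem, {\it Inverse Problems} 21 (2005), 1685--1696.

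\bibitem{NW} J. von Neumann and E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, {\it Phys. Z.} 30 (1929), 467--470.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, {\it Amer. J. Math.} 98 (1976), 1059--1078.

\bibitem{Wo} M. Wodzicki, Noncommutative residue. I. Fundamentals, in {\it K-theory, Arithmetic and Geometry}, Lecture Notes in Math. 1289, Springer, 1987, 320--399.

\bibitem{Ze} S. Zelditch, On the generic spectrum of a Riemannian cover, {\it Ann. Inst. Fourier} 40 (1990), 407--442.

\end{thebibliography}
\end{document}
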